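\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[linesnumbered,boxed,ruled,vlined]{algorithm2e}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\adeg}{\widetilde{\deg}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\Maj}{\mathrm{Maj}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\one}{\mathbf{1}}

\title{Nearly Maximal Fourier Growth for Total Functions of Low Approximate Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct total Boolean functions of approximate degree and quantum query complexity at most $d$ whose linear Fourier coefficients sum to $d^{1-o(1)}$. Since the sum is always $O(d)$, this determines the exponent in the Gopalan--Servedio problem for both measures. For decision trees of depth $d$ the sum is at most $\sqrt d$, by O'Donnell and Servedio (SICOMP'07). For exact degree, the conjectured bound $\sqrt d$ was recently shown to fail by an unbounded factor (OpenAI, 2026). We also obtain the optimal exponent on every fixed Fourier level, and we show that the cheapest total function that is $\epsilon$-close to majority needs $n^{1/2+o(1)}/\epsilon$ quantum queries.

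Our functions come from \emph{randomized rounding on a tree}. We show that a rounded Hamming weight is cheap to compute exactly when few partial sums lie near a rounding boundary, and that a quantum algorithm can verify this promise at nearly the same cost.
\end{abstract}

\maketitle

\section{Introduction}

A basic way to measure the power of a computational model is to ask how strongly its output can correlate with the sum of its input bits. This correlation equals the sum of the linear Fourier coefficients. It is the rate at which the model reacts to a small bias in its input, and for monotone functions it is the total influence. Bounds on it and on its higher-level analogues are used in learning~\cite{OS07} and in pseudorandomness~\cite{CHHL19}.

This paper studies these quantities for \emph{total} functions of low \emph{approximate degree} or low \emph{quantum query complexity}. We first recall what is known for classical models, and then explain why totality is the heart of the question.

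\vspace{2ex}
\noindent\textbf{The Square-Root Bound.} O'Donnell and Servedio~\cite{OS07} proved that $\sum_i\hat f(\{i\})\le\sqrt d$ whenever $f$ has a decision tree of depth $d$. Blais, Tan, and Wan~\cite{BTW15} extended this to parity decision trees, up to a constant factor. Gopalan and Servedio conjectured that the same bound holds for all Boolean functions of real degree $d$ (see~\cite{OD12}). Kudin and Pasalic~\cite{KP21} refuted a sharper form of this conjecture, and a recent preprint of OpenAI~\cite{OAI26} shows that the ratio $\sum_i\hat f(\{i\})/\sqrt{\deg(f)}$ is unbounded, without giving a rate.

So the square-root bound does not extend from decision trees to polynomials, and the problem becomes one of finding the right exponent. The standard upper bound is linear. It passes through the total influence, and as Shi~\cite{Shi00} showed, it only needs $f$ to have approximate degree $d$. In particular it applies to quantum query algorithms.

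\vspace{2ex}
\noindent\textbf{Quantum Counting and Total Functions.} For partial functions the linear bound is attained. Quantum counting~\cite{BHMT02} estimates the Hamming weight $|x|$ of an $n$-bit string to within $\Delta$ using $O(n/\Delta)$ queries. Hence $O(\sqrt n)$ queries compute majority on most inputs, which gives correlation $\Omega(\sqrt n)$ with the sum. Ambainis and de Wolf~\cite{AdW01} used counting to compute majority with $n^{1/2+\delta}$ queries on average, for any $\delta>0$.

These algorithms do not compute a total function cheaply. Near the middle slice of the cube, they either run for a long time or accept with probability close to $1/2$. Majority itself has linear approximate degree, and total functions are in general far more constrained than partial ones~\cite{BBCMW01}. Some gain over the square root is available from known results: Valiant's read-once amplifiers~\cite{Val84}, evaluated with a quadratic quantum speedup~\cite{Rei11}, give the exponent $2\log_2(\sqrt5-1)\approx0.61$. This leaves a polynomial gap.
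\begin{quote}{\it
Does a total function of approximate degree $d$ always satisfy $\sum_i\hat f(\{i\})=O(d^{1-c})$, for some constant $c>0$?}
\end{quote}

\subsection{Our Results}
We need two definitions. A \emph{Boolean function} is always a total function $f:\{0,1\}^n\to\{\pm1\}$.

\begin{definition}[Approximate Degree and Quantum Query Complexity]
The approximate degree $\adeg(f)$ is the least degree of a real polynomial $p$ with $|p(x)-f(x)|\le 2/3$ for all $x\in\{0,1\}^n$. For a function $g$ on a domain $\cD\subseteq\{0,1\}^n$, $\Q(g)$ is the least number of queries with which a quantum algorithm outputs $g(x)$ with probability at least $2/3$ for every $x\in\cD$.
\end{definition}

\begin{definition}[Fourier Growth]
Let $\chi_S(x)=\prod_{i\in S}(2x_i-1)$ and $\hat f(S)=\E_x[f(x)\chi_S(x)]$, where $x$ is uniform. The Fourier growth of $f$ on level $k$ is $\bL_k(f)=\sum_{|S|=k}|\hat f(S)|$.
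\end{definition}

Every Boolean function satisfies $\adeg(f)\le2\Q(f)$~\cite{BBCMW01}. Throughout, we write
\[\kappa(n)=\sqrt{\log n\cdot\log\log n},\]
so that $2^{O(\kappa(n))}=n^{o(1)}$. Our main theorem answers the question above in the negative, and it gives the optimal exponent on every fixed level.

\begin{restatable}{theorem}{growth}\label{thm:growth}
Fix an integer $k\ge1$. For every sufficiently large $d$, there is a Boolean function $f$ with $\adeg(f)\le2\Q(f)\le d$ and
\[\sum_{|S|=k}\hat f(S)\ \ge\ d^{k}\cdot2^{-O_k(\kappa(d))}.\]
Conversely, every Boolean function with $\adeg(f)\le d$ has $\bL_k(f)=O_k(d^k)$.
\end{restatable}

The construction is the new part. The converse follows from the arguments of Shi~\cite{Shi00} and Tal~\cite{Tal17}, and we include its short proof.

Theorem~\ref{thm:growth} does not determine the exponent for \emph{exact} degree, which remains open. It does show that a bound of the form $\deg(f)^{1-c}$ cannot be proved from the approximate degree alone. The same holds for the spectral sensitivity $\lambda(f)$, because $\lambda(f)=O(\adeg(f))$~\cite{ABKRT21}.

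For $k=1$ our functions are close to majority. Our second theorem gives the whole tradeoff between distance and cost.

\begin{restatable}{theorem}{majority}\label{thm:majority}
Let $n$ be odd and sufficiently large, and let $n^{-1/2}\le\epsilon\le1/400$. There is a Boolean function $f$ with $\Pr_x[f(x)\ne\Maj_n(x)]\le\epsilon$ and
\[\Q(f)\le\frac{\sqrt n}{\epsilon}\cdot2^{O(\kappa(n))}.\]
Conversely, every Boolean function that is $\epsilon$-close to $\Maj_n$ has approximate degree $\Omega(\sqrt n/\epsilon)$.
\end{restatable}

Both theorems are consequences of a counting result. Up to a factor $n^{o(1)}$, the accuracy of quantum counting is achieved by a mixture of total functions, each of which is easy on \emph{all} inputs.

\begin{restatable}{theorem}{counter}\label{thm:counter}
Let $n$ be sufficiently large and $1\le\Delta\le\sqrt n$. There is a distribution over total functions $A:\{0,1\}^n\to\mathbb{Z}$ such that
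\begin{enumerate}
\item every $A$ in the support has $\Q(A)\le(n/\Delta)\cdot2^{O(\kappa(n))}$, and
\item every $x\in\{0,1\}^n$ satisfies $\E_A\big[(A(x)-|x|)^2\big]\le\Delta^2$.
\end{enumerate}
\end{restatable}

Thus the algorithm for each $A$ is pseudo-deterministic~\cite{GG11,AGL26}: it has one canonical output on each input. That output is accurate on average over $A$.

\vspace{2ex}
\noindent\textbf{Our Techniques.} A standard way to make an estimate canonical is to round it to a randomly shifted grid. This idea appears in the work of Saks and Zhou~\cite{SZ99} and in replicable learning~\cite{ILPS22}. One such rounding does not help us. Whatever the shift, some slice of the cube lies next to a grid point, and on that slice we must count exactly.

We instead round many partial sums, with independent shifts, and add the results. Suppose that each partial sum costs $L$ to compute and is rounded to a grid of spacing $R$. We show that rounding it costs about $L/\delta$, where $\delta$ is its distance to the nearest rounding boundary. By averaging over the shifts, only a $O(\delta/R)$ fraction of the sums are that close. So $R^2$ rounded sums typically cost about $RL$ in total. Iterating on a tree with fan-in $R^2$ gives the desired bound on typical inputs. We track these input-dependent costs with the dual adversary bound~\cite{Rei11}, in the spirit of the Las Vegas complexity of Belovs and Yolcu~\cite{BY23}.

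On atypical inputs many sums are near a boundary, and we simply output $0$. The key point is that our notion of ``atypical'' is an OR of many small threshold conditions. Quantum search therefore decides it, level by level, within the same budget. This makes the function total.

\vspace{2ex}
\noindent\textbf{Paper Organization.} Section~\ref{sec:prelim} lists the results that we cite. Section~\ref{sec:tree} defines the rounding tree and proves its structural properties. Section~\ref{sec:alg} gives the counting algorithm, and Section~\ref{sec:apps} derives Theorems~\ref{thm:growth} and~\ref{thm:majority}. Section~\ref{sec:discussion} contains open problems.

\section{Preliminaries}\label{sec:prelim}
We use $\log$ for the binary logarithm and $\ln$ for the natural one, and we set $\sgn(0)=1$. Slice $j$ of the cube is the set $\{x:|x|=j\}$. For odd $n$, $\Maj_n(x)=\sgn(|x|-n/2)$.

\subsection{Quantum Query Algorithms}
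We use the tightness of the general adversary bound for partial functions, in its dual form.

\begin{theorem}[Reichardt~\cite{Rei11}]\label{thm:adv}
Let $\cD\subseteq\{0,1\}^n$ and $g:\cD\to\{0,1\}$. Suppose that there are vectors $v_{x,i}$ ($x\in\cD$, $i\in[n]$) in a real inner product space such that
\[\sum_{i:\,x_i\ne y_i}\langle v_{x,i},v_{y,i}\rangle=1\quad\text{whenever }g(x)\ne g(y),\]
and $\sum_i\|v_{x,i}\|^2\le L$ for all $x\in\cD$. Then $\Q(g)=O(L)$.
\end{theorem}

We also need a standard consequence of quantum search.

\begin{lemma}\label{lem:search}
Let $t\ge1$, and let $N$ bits be partitioned into groups of equal size. Whether some group contains more than $t$ ones can be decided with bounded error using $O(\sqrt{Nt})$ quantum queries.
\end{lemma}
\begin{proof}
Let $s$ be the group size. One group can be tested with bounded error using $O(\sqrt{st})$ queries~\cite{BBCMW01}. The OR of $N/s$ bits, each given by a bounded-error subroutine, can be computed with $O(\sqrt{N/s})$ calls to the subroutines~\cite{HMW03}.
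\end{proof}

\subsection{Polynomials and Slices}
The following lower bound is used only for the converse in Theorem~\ref{thm:majority}.

\begin{theorem}[Nayak and Wu~\cite{NW99}]\label{thm:nw}
Let $n/4\le j_0<j_1\le3n/4$ be integers. Let $q$ be a real polynomial with $-2/5\le q(x)\le7/5$ on $\{0,1\}^n$. If $|q(x)|\le2/5$ on slice $j_0$ and $|q(x)-1|\le2/5$ on slice $j_1$, then $\deg(q)=\Omega(n/(j_1-j_0))$.
\end{theorem}

\begin{lemma}[{\cite[Theorem 9.22]{OD14}}]\label{lem:hyper}
If $p:\{0,1\}^n\to\mathbb{R}$ has degree at most $k$, then $\|p\|_1\ge e^{-k}\|p\|_2$ under the uniform distribution.
\end{lemma}

By Stirling's formula, for large $n$ every slice has measure at most $1/\sqrt n$, and every slice $j$ with $|j-n/2|\le\sqrt n/2$ has measure at least $1/(4\sqrt n)$.

\section{Structural Properties of Rounding Trees}\label{sec:tree}

Let $n$ be sufficiently large, and set
\[r=\lceil\kappa(n)\rceil,\qquad R=2^r,\qquad t=\lceil3\log n\rceil+3,\qquad\Lambda=4tr+1+\ln n.\]
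Throughout this section we assume $R^2\sqrt{\log n}\le\Delta\le\sqrt n$. Let $h\ge1$ be the largest integer with $R^{h+1}\sqrt{\log n}\le\Delta$. Then
\begin{equation}\label{eq:params}
R^{2h}\le n,\qquad h\le\frac{\log n}{2r},\qquad R^h>\frac{\Delta}{R^2\sqrt{\log n}}.
\end{equation}

Take a complete tree of height $h$ in which every internal node has $R^2$ children. The leaves are on level $0$ and the root is on level $h$, so level $\ell$ has $R^{2(h-\ell)}$ nodes. Partition $[n]$ into blocks $B_v$, one for each leaf $v$, of size at most $b=\lceil n/R^{2h}\rceil\le2n/R^{2h}$.

\begin{definition}[Rounded Sums]
Give each non-root node $u$ a shift $\sigma_u\in\{0,\dots,R-1\}$. For a leaf $v$ let $G_v(x)=\sum_{i\in B_v}x_i$. For an internal node $v$ let
\[G_v(x)=\sum_{u\text{ child of }v}\left\lfloor\frac{G_u(x)+\sigma_u}{R}\right\rfloor.\]
\end{definition}

Every integer $a\ge0$ satisfies $0\le\lfloor(a+\sigma_u)/R\rfloor\le a$. Hence each $G_v$ takes values in $\{0,\dots,n\}$.

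The \emph{walls} of a non-root node $u$ are the half-integers at which its rounded value jumps:
\[W_u=\{j-\tfrac12:\ j\in[n],\ j+\sigma_u\equiv0\pmod R\}.\]
For every $a\in\{0,\dots,n\}$ we have
\begin{equation}\label{eq:walls}
\left\lfloor\frac{a+\sigma_u}{R}\right\rfloor=\sum_{w\in W_u}\one[a>w].
\end{equation}
Let $\rho\in\{0,\dots,R-1\}$ be the residue of $G_u(x)+\sigma_u$ modulo $R$. The \emph{margin} of $u$ on $x$ is
\[\delta_u(x)=\min\{\rho+\tfrac12,\ R-\tfrac12-\rho\}.\]
It satisfies $1/2\le\delta_u(x)<R/2$, and every wall of $u$ is at distance at least $\delta_u(x)$ from $G_u(x)$.

\begin{definition}[Crowded Groups and Regular Inputs]
A scale is one of the $r$ numbers $D\in\{1,2,4,\dots,R/2\}$. For each internal node and each scale $D$, fix a partition of its children into $2DR$ sets of size $R/(2D)$, called $D$-groups. These partitions do not depend on the shifts.

A $D$-group is \emph{crowded} on $x$ if more than $t$ of its nodes $u$ have $\delta_u(x)<D$. For $0\le\ell\le h$, let $\cD_\ell$ be the set of inputs on which no group of nodes on levels $0,\dots,\ell-1$ is crowded. The inputs in $\cD_h$ are called \emph{regular}.
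\end{definition}

Thus $\{0,1\}^n=\cD_0\supseteq\cD_1\supseteq\dots\supseteq\cD_h$. We prove two lemmas. The first concerns a fixed input and random shifts. The second holds for all shifts.

\begin{lemma}\label{lem:typical}
Fix $x\in\{0,1\}^n$ and choose the shifts independently and uniformly. Then
\[\E_\sigma\big[(R^hG_{\mathrm{root}}(x)-|x|)^2\big]\le\frac{\Delta^2}{4}\qquad\text{and}\qquad\Pr_\sigma[x\notin\cD_h]\le\frac1{2n^2}.\]
\end{lemma}

\begin{lemma}\label{lem:cheap}
Fix any shifts, and put $L_\ell=b(R\Lambda)^\ell$. For every node $v$ on level $\ell$, there is a quantum algorithm that makes $O(L_\ell\log^2n)$ queries and, on every $x\in\cD_\ell$, outputs $G_v(x)$ with probability at least $1-n^{-10}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
For a non-root node $u$ let
\[\xi_u=\left\lfloor\frac{G_u(x)+\sigma_u}{R}\right\rfloor-\frac{G_u(x)}{R}.\]
Let $Y_\ell$ be $R^\ell$ times the sum of $G_v(x)$ over the nodes $v$ on level $\ell$. Then $Y_0=|x|$, $Y_h=R^hG_{\mathrm{root}}(x)$, and
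\[Y_{\ell+1}-Y_\ell=R^{\ell+1}\sum_{u\text{ on level }\ell}\xi_u.\]
Reveal the shifts one at a time, lower levels first. The value $G_u(x)$ is determined before $\sigma_u$ is revealed. For a fixed integer $a$, the variable $\lfloor(a+\sigma_u)/R\rfloor$ has mean $a/R$ and is supported on two consecutive integers. So the $\xi_u$ are martingale differences with $\E[\xi_u^2]\le1/4$. They are therefore orthogonal, and
\[\E\big[(Y_h-Y_0)^2\big]\le\sum_{\ell=0}^{h-1}R^{2\ell+2}\cdot\frac{R^{2(h-\ell)}}4=\frac{hR^{2h+2}}4\le\frac{\Delta^2}4.\]
The last step uses $h\le\log n$ and the choice of $h$.

Next consider a $D$-group on level $\ell$, of size $s=R/(2D)$. Condition on all shifts below level $\ell$. The residues of the nodes in the group are then independent and uniform. Exactly $2D$ residues give a margin less than $D$, so each node has such a margin with probability $1/s$. The group is crowded with probability at most
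\[\binom{s}{t+1}s^{-(t+1)}\le\frac1{(t+1)!}\le2^{-t}\le\frac1{8n^3}.\]
The $R^2$ children of an internal node form $\sum_D2DR<2R^2$ groups. The tree has at most $2R^{2h}\le2n$ non-root nodes, and hence at most $4n$ groups. A union bound finishes the proof.
\end{proof}

For Lemma~\ref{lem:cheap} we use a version of the dual adversary bound for real-valued functions, in which the cost may depend on the input.

\begin{definition}[Cost]\label{def:cost}
Let $\cD\subseteq\{0,1\}^n$ and $c:\cD\to\mathbb{R}_{\ge0}$. A function $G:\cD\to\mathbb{R}$ \emph{has cost $c$ on $\cD$} if there are vectors $p_{x,i},q_{x,i}$ in a real inner product space such that, for all $x,y\in\cD$,
\[G(x)-G(y)=\sum_{i:\,x_i\ne y_i}\langle p_{x,i},q_{y,i}\rangle,\qquad\sum_i\|p_{x,i}\|^2\le c(x),\qquad\sum_i\|q_{y,i}\|^2\le c(y).\]
\end{definition}

A cost remains valid if we shrink $\cD$ or increase $c$. Lemma~\ref{lem:cheap} rests on two propositions. The first says that a threshold is cheap on inputs that are far from it.

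\begin{proposition}\label{prop:calculus}
The following hold on any domain $\cD$.
\begin{enumerate}
\item For $B\subseteq[n]$, the function $\sum_{i\in B}x_i$ has cost $|B|$.
\item If $G$ and $G'$ have costs $c$ and $c'$, then $G+G'$ has cost $c+c'$.
\item If $G$ is integer-valued with cost $c$, and $w\in\mathbb{Z}+\frac12$, then $\one[G>w]$ has cost
\[x\mapsto\frac{c(x)}{2|G(x)-w|}.\]
\end{enumerate}
\end{proposition}

The second says that, in the absence of crowding, the $R^2$ children of a node together weigh only about $R$.

\begin{proposition}\label{prop:weight}
Let $v$ be an internal node. If no group of children of $v$ is crowded on $x$, then
\[\sum_{u\text{ child of }v}\ \sum_{w\in W_u}\frac1{2|G_u(x)-w|}\le R\Lambda.\]
\end{proposition}

We derive the lemma from these propositions before proving them.

\begin{proof}[Proof of Lemma~\ref{lem:cheap}]
We claim that for every node $v$ on level $\ell$, the function $G_v$ has the constant cost $L_\ell$ on $\cD_\ell$. For $\ell=0$ this is Proposition~\ref{prop:calculus}(1). Let $\ell\ge1$. By induction, $G_u$ has cost $L_{\ell-1}$ on $\cD_\ell\subseteq\cD_{\ell-1}$ for each child $u$ of $v$. By~\eqref{eq:walls},
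\[G_v=\sum_{u\text{ child of }v}\ \sum_{w\in W_u}\one[G_u>w].\]
Parts (2) and (3) of Proposition~\ref{prop:calculus} now show that $G_v$ has cost
\[x\mapsto L_{\ell-1}\sum_u\sum_{w\in W_u}\frac1{2|G_u(x)-w|}\]
on $\cD_\ell$. By Proposition~\ref{prop:weight} this is at most $L_{\ell-1}R\Lambda=L_\ell$, which proves the claim.

Let $w$ be any half-integer. Since $|G_v(x)-w|\ge1/2$, the function $g=\one[G_v>w]$ also has cost $L_\ell$ on $\cD_\ell$. Take vectors for $g$ as in Definition~\ref{def:cost}. Using $p_{x,i}$ when $g(x)=1$ and $q_{x,i}$ when $g(x)=0$, we meet the hypothesis of Theorem~\ref{thm:adv}. So $g$ can be computed on $\cD_\ell$ with $O(L_\ell)$ queries. Binary search finds $G_v(x)$ from $O(\log n)$ such thresholds, and we compute each threshold by a majority vote over $O(\log n)$ runs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:calculus}]
For (1), take the scalars $p_{x,i}=2x_i-1$ and $q_{x,i}=1$ for $i\in B$, and zero for $i\notin B$. This works because $x_i-y_i=2x_i-1$ whenever $x_i\ne y_i$. For (2), take direct sums of the vectors.

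For (3), define $\varphi_x\in L^2(0,\infty)$ by $\varphi_x(\tau)=e^{-\tau|G(x)-w|}$. Then
\[\langle\varphi_x,\varphi_y\rangle=\frac1{|G(x)-w|+|G(y)-w|}.\]
Let $g=\one[G>w]$, let $e_0,e_1$ be orthonormal vectors, and put
\[\alpha_x=\varphi_x\otimes e_{g(x)},\qquad\beta_y=\varphi_y\otimes e_{1-g(y)}.\]
If $g(x)=g(y)$, then $\langle\alpha_x,\beta_y\rangle=0$. Otherwise $w$ lies between $G(x)$ and $G(y)$, and so $\langle\alpha_x,\beta_y\rangle=1/|G(x)-G(y)|$. In both cases
\[g(x)-g(y)=\langle\alpha_x,\beta_y\rangle\big(G(x)-G(y)\big)=\sum_{i:\,x_i\ne y_i}\langle\alpha_x\otimes p_{x,i},\ \beta_y\otimes q_{y,i}\rangle,\]
where $p,q$ are the vectors for $G$. The cost is as stated, because $\|\alpha_x\|^2=\|\beta_x\|^2=1/(2|G(x)-w|)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weight}]
Fix a child $u$. On either side of $G_u(x)$, the nearest wall is at distance at least $\delta_u(x)$, and the $(j+1)$-st nearest is at distance at least $jR$. Therefore
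\begin{equation}\label{eq:onechild}
\sum_{w\in W_u}\frac1{2|G_u(x)-w|}\le\frac1{\delta_u(x)}+\sum_{j=1}^n\frac1{jR}\le\frac1{\delta_u(x)}+\frac{1+\ln n}{R}.
\end{equation}
The smallest scale $D>\delta_u(x)$ exists and satisfies $\delta_u(x)\ge D/2$. Hence $1/\delta_u(x)\le\sum_D(2/D)\one[\delta_u(x)<D]$. For each $D$, none of the $2DR$ groups is crowded, so at most $2DRt$ children have margin less than $D$. This gives
\[\sum_u\frac1{\delta_u(x)}\le\sum_D\frac2D\cdot2DRt=4Rtr.\]
Summing~\eqref{eq:onechild} over the $R^2$ children, we get at most $4Rtr+R(1+\ln n)=R\Lambda$.
\end{proof}

\section{Quantum Counters Defined on All Inputs}\label{sec:alg}

We now remove the promise from Lemma~\ref{lem:cheap} and obtain the counting theorem.

\counter*

With the notation of Section~\ref{sec:tree}, each choice of shifts $\sigma$ defines the total function
\[A_\sigma(x)=\begin{cases}R^hG_{\mathrm{root}}(x)&\text{if $x$ is regular,}\\0&\text{otherwise.}\end{cases}\]

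\begin{proposition}\label{prop:alg}
For every choice of shifts, $\Q(A_\sigma)=O(L_h\log^5n)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
If $\Delta<R^2\sqrt{\log n}$, take $A(x)=|x|$. It has no error, and $\Q(A)\le n\le(n/\Delta)2^{O(\kappa(n))}$.

Otherwise take $A=A_\sigma$ with independent uniform shifts. By~\eqref{eq:params},
\[L_h=b(R\Lambda)^h\le\frac{2n\Lambda^h}{R^h}\le\frac{2n}{\Delta}\cdot R^2\sqrt{\log n}\cdot\Lambda^h.\]
Since $\Lambda=O(\log^2n)$, we have $h\log\Lambda=O(\log n\cdot\log\log n/r)=O(\kappa(n))$. So Proposition~\ref{prop:alg} gives (1). On an input that is not regular, the error is $|x|\le n$. Lemma~\ref{lem:typical} then gives
\[\E_\sigma\big[(A_\sigma(x)-|x|)^2\big]\le\frac{\Delta^2}4+n^2\cdot\frac1{2n^2}\le\Delta^2,\]
which is (2).
\end{proof}

\begin{algorithm}[t]
\caption{A Quantum Algorithm for $A_\sigma$}\label{alg:count}
\For{$\ell\leftarrow0$ \KwTo $h-1$}{
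  \For{each scale $D$}{
    Run the test $\textsc{Crowded}(\ell,D)$\;
    \If{it reports a crowded $D$-group on level $\ell$}{Return $0$\;}
  }
}
Compute $G_{\mathrm{root}}(x)$ by Lemma~\ref{lem:cheap}\;
Return $R^hG_{\mathrm{root}}(x)$\;
\end{algorithm}

\begin{proof}[Proof of Proposition~\ref{prop:alg}]
We use Algorithm~\ref{alg:count}. We describe its test, and then check correctness and complexity.

\vspace{2ex}
\noindent\textbf{The Test.}\quad Fix a level $\ell<h$ and a scale $D$. Let $z$ be the string of length $N=R^{2(h-\ell)}$ with one bit $z_u=\one[\delta_u(x)<D]$ for each node $u$ on level $\ell$. Some $D$-group on this level is crowded if and only if it contains more than $t$ ones of $z$. By Lemma~\ref{lem:search}, this can be decided with $O(\sqrt{Nt})$ queries to $z$.

The bit $z_u$ is a function of $G_u(x)$. We simulate a query to $z$ in the usual way: controlled on $u$, run the algorithm of Lemma~\ref{lem:cheap} unitarily on fresh workspace, add the resulting bit to the target register, and run the algorithm in reverse. If $x\in\cD_\ell$, this differs from an exact query by $O(n^{-5})$ in norm. There are $O(n)$ simulated queries, so the final state changes by $O(n^{-4})$. The test $\textsc{Crowded}(\ell,D)$ takes a majority vote over $O(\log n)$ independent runs. On every $x\in\cD_\ell$, it is correct with probability at least $1-n^{-2}$.

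\vspace{2ex}
\noindent\textbf{Correctness.}\quad There are $hr\le\log n$ tests. If $x$ is regular, then it lies in every $\cD_\ell$. With probability $1-o(1)$, all the tests are negative and $G_{\mathrm{root}}(x)$ is computed correctly.

If $x$ is not regular, let $\ell^\star$ be the lowest level that contains a crowded group. Then $x\in\cD_\ell$ for all $\ell\le\ell^\star$. With probability $1-o(1)$, all the tests run on these levels are correct, and so the algorithm returns $0$ on level $\ell^\star$. In that event it never calls a subroutine whose promise fails.

\vspace{2ex}
\noindent\textbf{Complexity.}\quad The query bound of each subroutine holds whether or not its promise does. A test on level $\ell$ makes
\[O\big(\log n\cdot R^{h-\ell}\sqrt t\cdot L_\ell\log^2n\big)\]
queries to $x$. Since $R^{h-\ell}L_\ell\le L_h$ and $t=O(\log n)$, all the tests together make $O(L_h\log^5n)$ queries. The final step makes $O(L_h\log^2n)$ queries.
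\end{proof}

\section{Fourier Growth and Approximators for Majority}\label{sec:apps}

It remains to deduce the two theorems on Boolean functions.

\growth*

\majority*

Both constructions apply a sign pattern to the counter.

\begin{proposition}\label{prop:sign}
Let $n$ be sufficiently large, let $1\le\Delta\le\sqrt n$, and let $P$ be a nonzero real univariate polynomial of degree at most $k$. There is a Boolean function $f$ with $\Q(f)\le(n/\Delta)2^{O(\kappa(n))}$ and
\[\Pr_x\big[f(x)\ne\sgn P(|x|)\big]\le\frac{6k\Delta}{\sqrt n}.\]
\end{proposition}
\begin{proof}
Draw $A$ from Theorem~\ref{thm:counter} and let $f_A(x)=\sgn P(A(x))$. Then $\Q(f_A)\le\Q(A)$. If $f_A(x)\ne\sgn P(|x|)$, then the closed interval between $A(x)$ and $|x|$ contains a root $\theta$ of $P$. For $x$ on slice $j$ and a given root $\theta$, this requires $|A(x)-j|\ge|j-\theta|$. By Markov's inequality it happens with probability at most $\min\{1,\Delta^2/(j-\theta)^2\}$, which we read as $1$ when $j=\theta$. Summing separately over the integers on the two sides of $\theta$,
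\[\sum_{j\in\mathbb{Z}}\min\left\{1,\frac{\Delta^2}{(j-\theta)^2}\right\}\le2\left(1+\int_0^\infty\min\left\{1,\frac{\Delta^2}{s^2}\right\}ds\right)=2+4\Delta\le6\Delta.\]
There are at most $k$ real roots, and each slice has measure at most $1/\sqrt n$. So the probability of disagreement, over both $A$ and $x$, is at most $6k\Delta/\sqrt n$. Some fixed $A$ does at least as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let $H=\sum_{|S|=k}\chi_S$. This is a symmetric polynomial of degree $k$, so $H(x)=P(|x|)$ for a nonzero polynomial $P$ of degree at most $k$. Also $\|H\|_2^2=\binom nk$. For large $n$, apply Proposition~\ref{prop:sign} with $\Delta=e^{-2k}\sqrt n/(96k)$. We obtain $f$ with
\[\Pr_x[f(x)\ne\sgn H(x)]\le\frac{e^{-2k}}{16}\qquad\text{and}\qquad\Q(f)\le\sqrt n\cdot2^{C\kappa(n)},\]
where $C$ depends only on $k$. In particular $\|f-\sgn H\|_2\le e^{-k}/2$. By Cauchy--Schwarz and Lemma~\ref{lem:hyper},
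\[\sum_{|S|=k}\hat f(S)=\E[fH]\ge\|H\|_1-\|f-\sgn H\|_2\,\|H\|_2\ge\frac{e^{-k}}2\binom nk^{1/2}=\Omega_k(n^{k/2}).\]
Given a large $d$, choose $n=\lfloor d^2\,2^{-4C\kappa(d)}/4\rfloor$. Then $\kappa(n)\le\kappa(d^2)\le2\kappa(d)$, and so $2\Q(f)\le d$. Moreover $n^{k/2}=d^k2^{-O_k(\kappa(d))}$. This proves the first assertion.

For the converse we follow Tal~\cite{Tal17}. Let $\adeg(f)\le d$. For $|S|=k$, consider the derivative
\[\partial_Sf=\sum_{T\supseteq S}\hat f(T)\chi_{T\setminus S}.\]
Each of its values is $2^{-k}$ times a signed sum of $2^k$ values of $f$, and so it is an integer multiple of $2^{1-k}$. Hence $|\hat f(S)|\le\E|\partial_Sf|\le2^{k-1}\E[(\partial_Sf)^2]$. Summing over $S$,
\[\bL_k(f)\le2^{k-1}\sum_T\binom{|T|}k\hat f(T)^2.\]
By standard error reduction, there is an absolute constant $C'$ such that for every integer $j\ge1$, some polynomial of degree at most $C'jd$ is pointwise within $2^{-j}$ of $f$. Parseval's identity gives $\sum_{|T|>C'jd}\hat f(T)^2\le4^{-j}$, and this also holds for $j=0$. Therefore
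\[\bL_k(f)\le2^{k-1}\sum_{j\ge0}\big(C'(j+1)d\big)^k4^{-j}=O_k(d^k).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:majority}]
If $\epsilon\sqrt n<6$, take $f=\Maj_n$, which has $\Q(f)\le n\le6\sqrt n/\epsilon$. Otherwise apply Proposition~\ref{prop:sign} with $P(s)=s-n/2$ and $\Delta=\epsilon\sqrt n/6$.

For the converse, let $f$ be $\epsilon$-close to $\Maj_n$, and put $K=\lceil100\epsilon\sqrt n\rceil$. Then $K\le101\epsilon\sqrt n\le\sqrt n/2$. The $K$ slices just above $n/2$ have total measure at least $K/(4\sqrt n)\ge25\epsilon$. So on one of them, say slice $j_1$, the function $f$ equals $-1$ on at most a $1/25$ fraction of the points. In the same way, among the $K$ slices just below $n/2$ there is a slice $j_0$ on which $f$ equals $1$ on at most a $1/25$ fraction of the points.

Let $p$ be a polynomial of degree $\adeg(f)$ that is pointwise within $2/3$ of $f$. Let $q$ be the average of $(1+p)/2$ over all permutations of the variables. On each slice, $q$ is within $1/3$ of the fraction of points at which $f=1$. Since $1/3+1/25<2/5$, Theorem~\ref{thm:nw} applies to $q$. As $j_1-j_0\le2K$, we conclude that
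\[\adeg(f)\ge\deg(q)=\Omega(n/K)=\Omega(\sqrt n/\epsilon).\qedhere\]
\end{proof}

\section{Discussion and Open Problems}\label{sec:discussion}

\noindent\textbf{Exact degree.}\quad How large can $\sum_i\hat f(\{i\})$ be in terms of $\deg(f)$? Our construction does not answer this. The regularity test relies on the quadratic speedup for OR, and OR has full exact degree.

\vspace{2ex}
\noindent\textbf{Monotone functions.}\quad The rounded sums $G_v$ are monotone, but regularity is not a monotone condition. So we do not know whether a \emph{monotone} function of approximate degree $d$ can have total influence $d^{1-o(1)}$. This is related to the question of Servedio and Tan on average versus maximum sensitivity of monotone functions (see~\cite{OD12}). Spectral sensitivity is at most the maximum sensitivity, so a bound of $\lambda(f)^{1-c}$ on the total influence of monotone functions would give a power saving in both problems. By Theorem~\ref{thm:growth}, a proof of such a bound must use more about monotone functions than the identity between total influence and $\sum_i\hat f(\{i\})$.

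\vspace{2ex}
\noindent\textbf{The subpolynomial factor.}\quad We lose a factor $\mathrm{poly}(R)$ once and a factor $\Lambda$ on each level, and $2^{O(\kappa(n))}$ balances these two losses. Can the loss be made polylogarithmic? In the other direction, does every total Boolean function satisfy $\sum_i\hat f(\{i\})=o(\adeg(f))$ as the approximate degree grows?

\end{document}
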